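# Energy escape to infinite frequency and the sharp quintic threshold for indirectly damped waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every stable-well trajectory of the indirectly damped semilinear wave–MGT system converges weakly to zero. Whether it must converge strongly was open. We show that it need not. On an interval, for sources with a defocusing quintic leading term, we construct a solution that concentrates at a polynomial rate and keeps an explicit positive amount of energy forever. The order five is sharp: if f(s)=o(|s|⁵), every stable-well trajectory converges strongly, with no smallness or regularity assumption. Both results also hold for weakly coupled waves with unequal speeds.

## 1. Introduction and results

Fix $b>\tau>0$ and $0<|\alpha|<1$. On $(0,\pi)$, with Dirichlet conditions and $f\in C^1(\mathbb R)$, consider

$$u_{tt}-u_{xx}+\alpha(v+\tau v_t)=f(u),\qquad \tau v_{ttt}+v_{tt}-v_{xx}-bv_{txx}+\alpha u=0.\tag{1}$$

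Put $w=v+\tau v_t$ and $Y=(u,u_t,w,w_t,v_t)\in\mathcal H=H^1_0\times L^2\times H^1_0\times L^2\times H^1_0$, with

$$\|Y\|^2=\int_0^\pi u_t^2+u_x^2+w_t^2+w_x^2+\tau(b-\tau)v_{tx}^2+2\alpha uw .$$

Then (1) reads $Y_t=\mathcal GY+\iota f(u)$, where $\iota g=(0,g,0,0,0)$. Solutions are mild solutions in $\mathcal H$. The energy $\mathcal E=\frac12\|Y\|^2-\int F(u)$, with $F(s)=\int_0^sf$, is nonincreasing. We write $\mathcal E_\infty$ for its limit, and set

$$a=\frac{\alpha^2}{2(b-\tau)},\qquad \beta=a\tau .$$

### Known results

Ha [1,2] developed the potential-well theory of (1) in every dimension. In dimension one the hypotheses (F1)–(F4) of [2] are:

- $f(0)=f'(0)=0$, and $f'$ is polynomially bounded;
- $s^2f'(s)\ge(\theta-1)sf(s)$ for some $\theta>2$;
- $\int F(u)>0$ for some $u\in H_0^1$.

Let $\mathcal Q=\int u_x^2+w_x^2+2\alpha uw$ and $\mathcal I=\mathcal Q-\int uf(u)$. The well depth is the infimum of $\frac12\mathcal Q-\int F(u)$ over nonzero $(u,w)$ with $\mathcal I=0$. A *stable-well trajectory* starts with $\mathcal I>0$ and with energy below the depth.

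Every such trajectory is global and tends weakly to zero [2, Theorem 5.4]. Strong convergence was known under additional hypotheses on the trajectory [1,2], and for data that are small in a norm stronger than the energy norm [3]. Unconditional strong convergence is left open in [3, Remark 8.6].

For scalar damped waves without geometric control, Joly and Laurent [4] prove large-data stabilization. They require a time-integrable linear decay rate, whereas the optimal rate for (1) is $t^{-1/4}$ [3].

Infinite cascades are known for the Szegő equation with one damped mode [6], and for the conservative half-wave and Schrödinger equations on tori [7]. In these examples the linear flow is not strongly stable.

### New results

Let $Q$ be a ground state of

$$-Q''-\partial^{-2}Q=Q^5\quad\text{on }\mathbb R,\tag{2}$$

as constructed in Section 3. For $\mu>0$ put

$$Q_{\mu,y_0}(y)=\sum_{j\in\mathbb Z}\mu^{-1/2}Q(\mu(y-y_0+2\pi j)).$$

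For a $2\pi$-periodic $\phi$, let

$$\mathcal J_0\phi=\big(\phi(x)-\phi(-x),\,-\phi'(x)+\phi'(-x),\,0,0,0\big).$$

This is the state of a free wave with d'Alembert profile $\phi$.

**Theorem 1 (energy escape).** Let $\kappa,\kappa'>0$ and $0<\delta\le1/40$, and suppose that

$$f(s)=-\kappa s^5-\kappa'|s|^{4+2\delta}s+O(s^6)\qquad(s\to0).$$

Then (1) has a global solution such that, for some $\mu(t)\asymp(1+t)^{2/(6+\delta)}$ and some $y(t)$,

$$\big\|Y(t)-(2\beta/\kappa)^{1/4}\mathcal J_0Q_{\mu(t),y(t)}\big\|\lesssim(1+t)^{-\delta/(6+\delta)}.$$

In particular $Y(t)\rightharpoonup0$, but $\mathcal E_\infty=(2\beta/\kappa)^{1/2}\|Q'\|_2^2>0$.

**Theorem 2 (large-data stabilization).** There is $c_*=c_*(\alpha,b,\tau)>0$ with the following property. Let $L_f=\limsup_{s\to0}|f(s)|/|s|^5<\infty$, and let $Y$ be a global solution with $Y(t)\rightharpoonup0$. If $L_f\mathcal E_\infty^2<c_*$, then $\|Y(t)\|\to0$. If in addition $f'(s)=O(s^4)$ near zero and $Y(0)\in D(\mathcal G)$, then $\|Y(t)\|=O(t^{-1/4})$.

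**Corollary 3 (sharp threshold).** Assume (F1)–(F4).

1. If $f(s)=o(|s|^5)$ at zero, every stable-well trajectory converges strongly to zero. This covers $|s|^qs$ for $q>4$ and $|s|^{\gamma-2}s\log|s|$ for $\gamma>6$.
2. This is false with $O(|s|^5)$ in place of $o(|s|^5)$. It fails for $f(s)=-\kappa s^5-|s|^{4+2\delta}s+s^7$ when $0<\delta\le1/40$ and $\kappa$ is large.

Thus polynomial linear stability, a compact nonlinearity and LaSalle's principle do not together imply nonlinear stabilization. I know of no earlier example of this for a semilinear wave system. I do not treat higher dimensions or sources of order below five.

### Method

The coupling damps the $k$th wave mode at rate $ak^{-4}$, but it also shifts its frequency by the larger amount $\beta k^{-3}$. This dispersion gives global Strichartz estimates for which the quintic is energy-critical. It also balances a defocusing quintic term and produces solitons. The next term of $f$ makes a soliton concentrate faster than the damping can act.

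Construction backward in time, compactness, and energy–virial estimates are ideas from minimal-mass blow-up [8,9]. The use of a second power is inspired by [10]. Two further issues arise here: we must prove that $Q$ is nondegenerate, and the backward evolution of (1) is unstable. We handle the second by solving high frequencies backward and the rest forward.

## 2. Linear estimates and proof of Theorem 2

Let $T(t)=e^{t\mathcal G}$. We use the following facts from [3, Theorem 2.2 and Section 3].

**(L1)** $T(t)$ is a strongly stable contraction semigroup, and $\|T(t)\mathcal G^{-1}\|\lesssim(1+t)^{-1/4}$.

**(L2)** $\mathcal G$ is the orthogonal sum of blocks associated with $\sin kx$. For $k\ge k_0$, the $k$th block has two slow eigenvalues $s_k$ and $s_{-k}=\bar s_k$, where

$$s_k=-ik+i\beta k^{-3}+\epsilon_k,\qquad \epsilon_k=-ak^{-4}+O(|k|^{-5}).$$

The spectral projection onto the closed span of the slow eigenvectors is bounded, and $T(t)$ decays exponentially on its kernel.

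Let $\Pi_N$ be the spectral projection onto the slow eigenvectors with $|k|>N$. These projections are uniformly bounded.

Let $\dot H$ be the space of real mean-zero $H^1$ functions on $\mathbb T=\mathbb R/2\pi\mathbb Z$, with norm $\|\phi'\|_2$. On $\mathbb T$, $\partial^{-1}$ is the mean-zero primitive, $P_{>N}$ is the Fourier projection onto $|k|>N$, and $P_{\le N}=1-P_{>N}$.

The slow eigenvector is $V_k\sin kx$, where

$$V_k=\Big(1,\ s_k,\ w_k,\ s_kw_k,\ \frac{s_kw_k}{1+\tau s_k}\Big),\qquad w_k=-\frac{s_k^2+k^2}{\alpha}=O(k^{-2}).$$

Define $\mathcal Je^{ikx}=2iV_k\sin kx$ for $|k|\ge k_0$, and $\mathcal J=\mathcal J_0$ on the other modes. The first component of $\mathcal J\phi$ is $\phi(x)-\phi(-x)$. For large $N$, $\mathcal J$ is an isomorphism from $P_{>N}\dot H$ onto $\Pi_N\mathcal H$, with uniform bounds. Put $\mathcal D=\mathcal G\mathcal J-\mathcal J(-\partial+\beta\partial^{-3})$. Mode by mode,

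$$\|(\mathcal J-\mathcal J_0)\phi\|\lesssim\|\partial^{-1}\phi\|_2,\qquad\|\mathcal D\phi\|\lesssim\|\partial^{-3}\phi\|_2,\qquad \mathcal J_0\partial^{-1}g=-2\iota g\ \text{ for odd }g.\tag{3}$$

**Lemma 4.** The first component $u$ of $T(t)Y$ satisfies

$$\|u\|_{L^5(\mathbb R_+;L^{10})}\lesssim\|Y\|.$$

If $\Pi_NY=0$, with $N\ge k_0$, then also

$$\|u\|_{L^4(\mathbb R_+;L^\infty)}\lesssim N^{1/4}\|Y\|,\qquad \|T(t)Y\|\lesssim e^{-ct/N^4}\|Y\|.$$

*Proof.* The last bound follows from (L2). For the exponentially decaying part of $Y$, the other two follow from $H^1\subset L^\infty$. It remains to study

$$W_n\phi=\sum_{n\le k<2n}\hat\phi_ke^{s_kt+ikx},\qquad n\ge k_0,$$

and its complex conjugate. The kernel of $W_nW_n^*$ is a constant times

$$\sum_{n\le k<2n}e^{i[kx+(\beta k^{-3}-k)(t-t')]}\,e^{\epsilon_kt+\bar\epsilon_kt'}.$$

Since $\epsilon_{k+1}-\epsilon_k=O(n^{-5})$, the last factor has supremum and total variation $O(e^{-c(t+t')/n^4})$. The phase has second derivative of size $\lambda=|t-t'|n^{-5}$ in $k$. Van der Corput's test [13, Theorem 2.2] bounds the partial sums of the first factor by $C(n\lambda^{1/2}+\lambda^{-1/2})$. By Abel summation, the kernel is at most

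$$Ce^{-c(t+t')/n^4}\big(1+|t-t'|n^{-4}\big)\lambda^{-1/2}\lesssim n^{5/2}|t-t'|^{-1/2}.$$

Interpolation with the $L^2$ bound and the Hardy–Littlewood–Sobolev inequality give

$$\|W_n\|_{L^2\to L^q_tL^r_x}\lesssim n^{5/q}\quad\text{for }(q,r)=(5,10)\text{ and }(4,\infty).$$

Sum over dyadic $n$. Use the Littlewood–Paley inequality for the first pair, and the triangle inequality over $n\le N$ for the second. ∎

Minkowski's inequality gives the corresponding Duhamel estimates for sources in $L^1_t\mathcal H$.

**Proof of Theorem 2.** Weak convergence gives $\|u(t)\|_\infty\to0$, hence $\|Y(t)\|^2\to2\mathcal E_\infty$. Take $L>L_f$ with $L\mathcal E_\infty^2<c_*$. For large $t_0$, the quantity $n(t)=\|u\|_{L^5(t_0,t;L^{10})}$ satisfies

$$n(t)\le C\big(\|Y(t_0)\|+Ln(t)^5\big).$$

If $c_*$ is small, continuity gives $n(\infty)\le2C\|Y(t_0)\|$. Thus $f(u)\in L^1_tL^2_x$. Duhamel's formula, (L1) and dominated convergence give $Y(t)\to0$.

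Under the additional hypotheses, $Y$ is a classical solution and $Y_t$ is a mild solution of the linear system with source $\iota f'(u)u_t$ [14, Section 6.1]. On $(t_0,t)$,

$$\|f'(u)u_t\|_{L^1L^2}\lesssim\|u\|^4_{L^5L^{10}}\|u_t\|_{L^5L^{10}},$$

and the first factor is small for large $t_0$. Lemma 4 and absorption bound $Y_t$, hence $\mathcal GY$, uniformly in time. Duhamel's formula on $[t,2t]$ now gives, for large $t$,

$$\|Y(2t)\|\le Ct^{-1/4}+C\|Y(t)\|^5\le Ct^{-1/4}+\tfrac12\|Y(t)\|.$$

Iteration proves the rate. ∎

## 3. The ground state and its nondegeneracy

Equation (2) is a stationary generalized Ostrovsky equation; see [11] for background. Let $X=\{\psi':\psi\in H^2(\mathbb R)\}$, and set

$$\|\eta\|_X^2=\|\eta'\|_2^2+\|\partial^{-1}\eta\|_2^2,\qquad\Sigma=\inf_{\eta\ne0}\|\eta\|_X^2/\|\eta\|_6^2 .$$

The inverse of the symbol $\xi^2+\xi^{-2}$ has kernel

$$G(x)=8^{-1/2}g(|x|/\sqrt2),\qquad g(t)=e^{-t}(\cos t-\sin t).$$

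A minimizing sequence normalized in $L^6$ is bounded in $L^2$, so its $L^\infty$ norms are bounded below. After translation it has a nonzero weak limit, which is a minimizer by the Brezis–Lieb lemma. A multiple $Q$ of this minimizer satisfies $Q=G*Q^5$ and $\|Q\|_6^4=\Sigma$.

The function $\Xi=\partial^{-2}Q=-(1+\partial^4)^{-1}Q^5$ lies in every $H^m$ and solves $\Xi''''+\Xi+(\Xi'')^5=0$. Zero is a hyperbolic equilibrium of this ODE. Hence $\Xi$ and all its derivatives decay exponentially.

Define $\Lambda=x\partial_x-\frac12$ and $L=-\partial^2-\partial^{-2}-5Q^4$. Let $\mathcal L$ be the quadratic form of $L$ on $X$. Direct computation gives

$$LQ=-4Q^5,\quad LQ'=0,\quad L\Lambda Q=-4Q'',\quad \int Q''\Lambda Q=0,\quad\int Q^5\Lambda Q=-\tfrac23\int Q^6.\tag{4}$$

The symmetry of $L$ then gives $\|Q'\|_2^2=\frac23\int Q^6$, and so $\|\partial^{-1}Q\|_2^2=\frac13\int Q^6$.

**Lemma 5.** If $\eta\in X$ and $\int\eta'Q'=0$, then $\mathcal L(\eta)\ge0$, with equality only on $\operatorname{span}(Q',\Lambda Q)$.

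*Proof.* The operator $\mathcal B\eta=G*(Q^4\eta)$ is compact, selfadjoint and nonnegative on $X$. We have

$$\mathcal L(\eta)=\langle(1-5\mathcal B)\eta,\eta\rangle_X,\qquad \mathcal BQ=Q,\qquad \mathcal BQ'=\tfrac15Q'.$$

We claim that

$$\operatorname{tr}\mathcal B^2=\iint Q^4(x)G(x-y)^2Q^4(y)\,dx\,dy<1+\tfrac2{25}.\tag{5}$$

Use the Fourier transform with kernel $e^{-2\pi ix\xi}$. The Babenko–Beckner inequality [12] gives $\|\hat m\|_3^2\le(3/4)^{1/3}\|m\|_{3/2}^2$. Also $\widehat{G^2}\ge0$ and $\|Q^4\|_{3/2}=\Sigma$. By Plancherel and Hölder,

$$(\operatorname{tr}\mathcal B^2)^3\le\tfrac34\,\Sigma^6\,(G^2*G^2*G^2)(0).$$

Now $G^2(x)=\frac18(m_1-m_2)(\sqrt2x)$, with $m_1=e^{-|x|}$ and $m_2=e^{-|x|}\sin|x|$. We use the elementary formula

$$\iint e^{-p|x|-q|y|-r|x+y|}\,dx\,dy=\frac{4(p+q+r)}{(p+q)(q+r)(r+p)},\qquad p,q,r\in\{1,1\pm i\}.$$

It shows that the triple convolutions containing $0,1,2,3$ factors $m_2$ take the values $\frac32,\frac{18}{25},\frac{19}{50},\frac3{16}$ at zero. Therefore

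$$(G^2*G^2*G^2)(0)=\frac1{1024}\Big(\frac32-\frac{54}{25}+\frac{57}{50}-\frac3{16}\Big)=\frac{117}{409600}.$$

To bound $\Sigma$, use the dual inequality $\langle\rho,G*\rho\rangle\le\Sigma^{-1}\|\rho\|_{6/5}^2$. Take for $\rho$ the centered Gaussian density of standard deviation $1/5$, so that $\|\rho\|_{6/5}^{12}=\frac{25}{2\pi}(5/6)^5$. Since $g''''=-4g$ and $|g|\le1$ on $\mathbb R_+$, Taylor's formula gives $g(t)\ge1-2t+t^2-t^4/6$. With $\mathsf N$ a standard normal variable and $\sqrt{2/\pi}<0.798$,

$$\sqrt8\,\langle\rho,G*\rho\rangle=\mathbb E\,g(|\mathsf N|/5)\ge1-0.4\sqrt{2/\pi}+0.04-0.0008>0.72.$$

Hence

$$\Sigma^6\le\frac{512\cdot25}{2\pi\,(1.2)^5(0.72)^6}<5877,$$

$$(\operatorname{tr}\mathcal B^2)^3<\frac{351\cdot5877}{1638400}<1.2591<1.259712=\Big(\frac{27}{25}\Big)^3.$$

This proves (5).

It follows that all eigenvalues of $\mathcal B$ on the orthogonal complement of $Q,Q'$ are less than $1/5$. So $\mathcal L\ge0$ on $\{\int Q^5\eta=0\}$, with equality only on $\mathbb RQ'$. Given $\eta$ as in the statement, choose $c$ with $\int Q^5(\eta+c\Lambda Q)=0$. By (4), $\mathcal L(\eta)=\mathcal L(\eta+c\Lambda Q)$, and the lemma follows. ∎

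For an interval $I$, $\zeta\in H^2(I)$ and $\eta=\zeta'$, put

$$\|\eta\|_I^2=\int_I\eta'^2+\zeta^2,\qquad\mathcal L_I(\eta)=\|\eta\|_I^2-5\int_IQ^4\eta^2 .$$

The quantity $\|\eta\|_I$ controls $\|\zeta\|_{H^2(I)}$, uniformly for $|I|\ge1$. Set $\theta_0=Q'$, $\theta_1=(\Lambda Q)'$ and $\theta_2=Q''$. By (4), $\theta_1$ and $\theta_2$ are linearly independent.

**Lemma 6.** There is $c>0$ such that, for each $\epsilon>0$, all sufficiently large $A$, and all $I\supset[-A,A]$,

$$\mathcal L_I(\eta)\ge c\|\eta\|_I^2-c^{-1}\sum_{j=0}^2\Big(\int_I\eta'\theta_j\Big)^2,\qquad
\mathcal L_{[-A,A]}(\eta)\ge-\epsilon\|\eta\|_I^2-C_\epsilon\Big(\int_I\eta'Q'\Big)^2.$$

*Proof.* If either statement fails, there are counterexamples with $A_n\to\infty$ and $\|\eta_n\|_{I_n}=1$, for which the linear functionals in that statement tend to zero. Pass to a local weak limit $\eta\in X$. The linear functionals and $\int Q^4\eta_n^2$ converge, by exponential decay.

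In the second case, lower semicontinuity gives $\mathcal L(\eta)\le-\epsilon$, contrary to Lemma 5. In the first case, $\mathcal L(\eta)\le0$ and $5\int Q^4\eta^2\ge1$. Lemma 5 gives $\eta'\in\operatorname{span}(\theta_1,\theta_2)$. Orthogonality then forces $\eta=0$, a contradiction. ∎

## 4. Concentration in the reduced equation

Dividing $Y$ by $(2\beta/\kappa)^{1/4}$, we may assume in Theorem 1 that

$$f=-2\beta h+O(s^6),\qquad h(s)=s^5+h_1(s),\qquad h_1(s)=\nu|s|^{4+2\delta}s,\qquad\nu>0.$$

Let $H_1(s)=\int_0^sh_1$ and $c_0=\int H_1(Q)>0$.

We use an auxiliary time $\vartheta\in[T_0,T_1]$ and a reference frequency $M=M(\vartheta)$ defined by

$$\vartheta=M^{3+\delta/2},\qquad M_1=M(T_1).$$

Call a measurable Hilbert-space-valued function $e$ on $[T_0,T_1]$ *small* if

$$\|e(\vartheta)\|\le1\ \text{ a.e.},\qquad\int_{[T,2T]\cap[T_0,T_1]}\|e\|\,d\vartheta\le M(T)^{-6\delta}\quad\text{for all }T\ge T_0.$$

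Consider

$$\begin{gathered}\phi_t=\beta\partial^{-3}\phi+\beta\partial^{-1}P_{>M^{3/5}}h(\phi)+e,\qquad \frac{dt}{d\vartheta}=\omega:=(M\|\phi\|_2)^{-7/2-\delta},\\ \phi|_{\vartheta=T_1}=P_{>M_1^{3/5}}Q_{M_1,0}.\end{gathered}\tag{6}$$

In the variable $\vartheta$, this is an ODE on $\dot H\setminus\{0\}$ that is locally Lipschitz in $\phi$. We solve it backward.

**Proposition 7.** Let $T_0$ be large. Let $e$ be small in $\dot H$, with $e=P_{>M^{1-2\delta}}e$. Then (6) has a unique solution on $[T_0,T_1]$, and $\phi=P_{>M^{3/5}}\phi$. There are functions $\mu,y_0$ such that

$$\mu\asymp M,\qquad\omega\asymp1,\qquad\|\phi-Q_{\mu,y_0}\|_{\dot H}\lesssim M^{-\delta/2},$$

$$\|\phi\|_\infty\lesssim M^{-1/2},\qquad\|\phi\|_2\lesssim M^{-1},\qquad\|\partial^{-1}\phi\|_2\lesssim M^{-2}.\tag{7}$$

The constants and the threshold for $T_0$ depend only on $\beta,\nu,\delta,Q$.

We record what (7) and the frequency restriction give, by Hölder's and Bernstein's inequalities:

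$$\begin{gathered}\|\phi^4\|_2\lesssim M^{-5/2},\qquad\|\phi^5\|_2\lesssim M^{-3},\qquad\|\phi^5\|_1+\|\phi^6\|_2\lesssim M^{-7/2},\\ \|P_{\le M^{3/5}}h(\phi)\|_2+\|\partial^{-3}\phi\|_2\lesssim M^{-16/5}.\end{gathered}\tag{8}$$

*Proof.* A mode with $|k|\le M(\vartheta)^{3/5}$ is unforced on $[\vartheta,T_1]$ and vanishes at $T_1$. This proves the frequency restriction.

**Step 1: modulation.** Given $\mu,y_0$, set $I=(-\pi\mu,\pi\mu)$ and $d=\mu^{-\delta}$. Define on $\mathbb R$

$$\Phi(x)=\mu^{1/2}\phi(y_0+x/\mu),\qquad\chi=\partial^{-2}\Phi-\partial^{-2}Q,\qquad\zeta=\chi',\qquad\eta=\zeta'=\Phi-Q.$$

In integrals against exponentially decaying functions, replacing $\mathbb R$ by $I$ costs $O(e^{-c\mu})$. We absorb such terms into the errors below.

When $\|\eta\|_I$ is small and $\mu$ is large, the implicit function theorem adjusts the parameters, as $C^1$ functions of $\phi$, so that

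$$\int\eta'\theta_1=\int\eta'\theta_2=0.\tag{9}$$

Indeed, the rescaled Jacobian is close, up to signs, to the Gram matrix of $\theta_1,\theta_2$.

The Fourier coefficients of $\partial^{-1}Q_{M_1,0}$ are $O(M_1^{-5/2})$. Hence at $T_1$ we have $\|\eta\|_I+|\mu/M_1-1|\lesssim M_1^{-1/5}$.

Fix a large $A_0$, and work on an interval ending at $T_1$ on which (9) holds and

$$\|\eta\|_I\le\mu^{-\delta/4},\qquad A_0^{-1}\le\mu/M\le A_0.\tag{10}$$

There (7), (8) and $\omega\asymp1$ hold with constants depending on $A_0$. In the rest of the proof, $c$ and $C$ do not depend on $A_0$. The symbol $o(\cdot)$ refers to $T_0\to\infty$ with all constants fixed, uniformly in $\vartheta,T_1,e$.

Define a rescaled time $s$ and functions $p,q$ by

$$ds=\beta\mu^{-3}dt,\qquad p=\mu_s/\mu,\qquad 1+q=\mu\,\partial_sy_0.$$

Differentiating (6) in space and using (2) gives

$$\eta'_s+p(\Lambda\Phi)'-q\Phi''=\eta''+\chi+5Q^4\eta+\mathcal N+d\,h_1(\Phi)+e_*.\tag{11}$$

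Here $\mathcal N=\Phi^5-Q^5-5Q^4\eta=10Q^3\eta^2+O(|\eta|^3)$, and $e_*$ is the rescaling of $e'-\beta P_{\le M^{3/5}}h(\phi)$. Put $\varepsilon=\|e_*\|_{L^2(I)}$, so that

$$\varepsilon\,ds=\|e'-\beta P_{\le M^{3/5}}h(\phi)\|_2\,dt.$$

By (8) and $\frac15-\frac\delta2>6\delta$,

$$\int_{[\vartheta,T_1]}\varepsilon\,ds=O_{A_0}(M^{-6\delta}).\tag{12}$$

**Step 2: almost conserved quantities.** Let

$$E=\tfrac12\int_{\mathbb T}\phi'^2,\qquad K=\int_{\mathbb T}\tfrac16\phi^6+H_1(\phi)-\tfrac12(\partial^{-1}\phi)^2,\qquad E_Q=\tfrac12\|Q'\|_2^2.$$

Equation (6) is $\phi_t=\beta\partial^{-1}P_{>M^{3/5}}\nabla K+e$, with $\nabla K=h(\phi)+\partial^{-2}\phi$. Translation invariance and skew-symmetry give

$$E_t=\int\phi'e',\qquad K_t=\int h(\phi)e-\int\partial^{-1}\phi\,\partial^{-1}e=O_{A_0}(M^{-4+4\delta})\|e\|_{\dot H}.$$

The last bound uses the frequency restriction on $e$.

At $T_1$ we have $E-E_Q=O(M_1^{-1/5})$ and $\mu^4K=c_0d+O(M_1^{-1/5})>0$. Integrating backward yields $E-E_Q=O_{A_0}(M^{-6\delta})$ and $\mu^4K\ge-O_{A_0}(M^{-2\delta})$. Both errors are $o(d)$.

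Expanding about $Q$, we obtain

$$\int\eta'Q'=-\tfrac12\int_I\eta'^2+o(d),\tag{13}$$

$$E-E_Q-\mu^4K=\tfrac12\mathcal L_I(\eta)-c_0d+O(\|\eta\|_I^3)+o(d).$$

Lemma 6 and (9) now give

$$\|\eta\|_I^2\le Cd,\qquad\mathcal L_I(\eta)\le2c_0d+o(d).\tag{14}$$

This improves the first bound in (10).

Next test (11) against $\theta_1$ and $\theta_2$. Both have decaying primitives, so the term $\chi$ is controlled by $\zeta$. We find

$$|p|+|q|\le C(\sqrt d+\varepsilon).\tag{15}$$

**Step 3: a virial inequality.** Since $\chi$ is not controlled in $L^2$, we filter out low frequencies. Take an even $\varrho\in C_c^\infty$ with $\int\varrho=1$ and $0\le\hat\varrho\le1$. Put $\varrho_\ell=\ell^{-1}\varrho(\cdot/\ell)$, and write $\tilde m=m-\varrho_\ell*m$ for any function $m$. Choose $\gamma\in C_c^\infty$ with

$$\gamma(x)=x\ \text{ on }[-A,A],\qquad-A^{-1}\le\gamma'\le1,\qquad|\gamma''|\le A^{-1}.$$

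We will fix $\ell$ large, then $A$ large, and finally $T_0$. In $L^2(\operatorname{supp}\gamma)$,

$$\|\tilde\eta'-\eta'\|\le C\ell^{-2}\sqrt d,\qquad\|\tilde\zeta\|\le\|\zeta\|_{L^2(I)},\qquad\|\tilde\chi\|\le C\ell\sqrt d.$$

Define

$$B=\int\eta'\Lambda Q,\qquad V=\tfrac12\int\gamma\,\tilde\eta'^2,\qquad S=B+V.$$

Then $|S|\le C\sqrt d$. These functionals are $C^1$ in $(\phi,\mu,y_0)$. The integrations by parts below are therefore justified by density of smooth $\phi$.

Test (11) against $\Lambda Q$. Using (4), (13) and $\int h_1(Q)\Lambda Q=-(4+\delta)c_0$, we get

$$\begin{aligned}B_s={}&2\int_I\eta'^2+10\int Q^3(\Lambda Q)\eta^2-(4+\delta)c_0d\\&+p\int x\eta'(\Lambda Q)'+\tfrac12pB-q\int\eta'(\Lambda Q)'+o(d)+O(\varepsilon).\end{aligned}\tag{16}$$

To compute $V_s$, filter (11) and test against $\gamma\tilde\eta'$. The terms $\eta''+\chi$ contribute

$$-\tfrac12\int\gamma'\tilde\eta'^2+\tfrac32\int\gamma'\tilde\zeta^2+\int\gamma''\tilde\zeta\tilde\chi\le-\tfrac12\int_{-A}^A\eta'^2+\tfrac32\int_I\zeta^2+C(\ell^{-2}+\ell A^{-1})d.$$

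The localized terms $m=5Q^4\eta-p(\Lambda Q)'+qQ''$ satisfy $|m|\le C(\sqrt d+\varepsilon)e^{-c|x|}$. They contribute

$$\int\gamma\tilde\eta'\tilde m=\int x\eta'm+O\big((\ell^{-1/2}+e^{-cA})d+\varepsilon\big).$$

Here the part containing $\varrho_\ell*m$ is integrated by parts once, using

$$\|(\gamma\,\varrho_\ell*m)'\|_2\le C\ell^{-1/2}\|(1+|x|)m\|_1.$$

The remaining terms are $\mathcal N$, $d\,h_1(\Phi)$, $q\eta''$ and $-p(\Lambda\eta)'$. They contribute $O_{\ell,A}(d^{3/2}+\varepsilon)$. For the last two, use (15), integration by parts, and the identity $\widetilde{x\eta''}=x\tilde\eta''+(x\varrho_\ell)'*\eta'$. Finally, $e_*$ contributes $O(\varepsilon)$.

Add these contributions to (16).

- The $p$-terms sum to $\frac12pB$, which equals $\frac12pS+o(d)+O(\varepsilon)$.
- The $q$-terms sum to $-\frac12q\int\eta'Q'$, which is $o(d)+O(\varepsilon)$ by (13).
- The potential terms combine through $10Q^3\Lambda Q-\frac52(xQ^4)'=-\frac{15}2Q^4$.

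Consequently,

$$\begin{aligned}S_s-\tfrac12pS\le{}&2\mathcal L_I(\eta)-\tfrac12\mathcal L_{[-A,A]}(\eta)-(4+\delta)c_0d\\&+C(\ell^{-1/2}+\ell A^{-1})d+o(d)+C\varepsilon.\end{aligned}$$

By (14), $2\mathcal L_I(\eta)\le4c_0d+o(d)$. By Lemma 6 and (13), $-\mathcal L_{[-A,A]}(\eta)\le C\epsilon d+o(d)$. Choose $\epsilon$ small, then $\ell$ and $A$ large. This gives

$$(\mu^{-1/2}S)_s\le-\tfrac12\delta c_0\,\mu^{-1/2-\delta}+C\mu^{-1/2}\varepsilon.\tag{17}$$

**Step 4: the scale.** Put

$$\sigma=\mu^{-(1+\delta)/2},\qquad\bar\sigma=M^{-(1+\delta)/2},\qquad\sigma_1=\bar\sigma(T_1),\qquad\Delta=\bar\sigma-\sigma_1.$$

The choice of $\omega$ gives

$$\int_{[\vartheta,T_1]}\mu^{-1/2-\delta}\,ds=\beta\int_\vartheta^{T_1}\big(M\|\Phi\|_{L^2(I)}\big)^{-7/2-\delta}d\vartheta'\in[c\Delta,C\Delta].$$

Integrate (17), using (12), $|\mu^{-1/2}S|\le C\sigma$ and $(\mu^{-1/2}S)(T_1)=o(\sigma_1)$. We get

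$$\Delta\le C\sigma+o(\bar\sigma).$$

By (15), $|\sigma_s|\le C(\mu^{-1/2-\delta}+\mu^{-1/2}\varepsilon)$. Hence

$$|\sigma-\sigma_1|\le C\Delta+o(\bar\sigma).$$

Since $\bar\sigma=\sigma_1+\Delta$, these two bounds imply $c\bar\sigma\le\sigma\le C\bar\sigma$. For large $A_0$, this improves the second bound in (10). By continuity the solution extends to $T_0$, and (14) gives the stated estimates. ∎

## 5. Proof of Theorem 1

### An approximate solution

Let $\phi$ be as in Proposition 7, and normalize $t=0$ at $\vartheta=T_0$. Since $\omega\asymp1$, time norms in $t$ and in $\vartheta$ are equivalent. Put

$$U_t\phi=\phi(\cdot-t),\qquad u_0=\phi(x-t)-\phi(-x-t).$$

We remove the fast oscillation of $h(u_0)$ by one averaging step. Define

$$\mathcal F(t,\phi)=\partial_y^{-1}h\big(\phi(y)-\phi(-y-2t)\big).$$

The function being integrated is odd about $y=-t$, so it has mean zero. Also $U_t\mathcal F=\partial^{-1}h(u_0)$. The map $\mathcal F$ is $\pi$-periodic in $t$. Let $\bar{\mathcal F}(\phi)$ be its average, and set

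$$\Theta(t,\phi)=\beta\int_0^t\big(\mathcal F(t',\phi)-\bar{\mathcal F}(\phi)\big)\,dt',$$

where $\phi$ is held fixed in the integral. Then $\Theta$ is also periodic in $t$. Since $\partial_y\bar{\mathcal F}=\frac1{2\pi}\int h(\phi(y)-\phi(y'))\,dy'$, the bounds (7) and (8) give

$$\|\partial_y\bar{\mathcal F}-h(\phi)\|_2+\|\mathcal F\|_2+\|\Theta\|_2\lesssim M^{-7/2},$$

$$\|\Theta\|_{\dot H}\lesssim M^{-3},\qquad\|D_\phi\Theta[\phi_t]\|_{\dot H}\lesssim M^{-2}\|\phi_t\|_2\lesssim M^{-2}\big(M^{-3}+\|e\|_{\dot H}\big).$$

Let $Y_{\rm app}=\mathcal JU_t(\phi+\Theta)$. By (3) and (6), mode by mode,

$$(\partial_t-\mathcal G)Y_{\rm app}=-2\beta\,\iota h(u_0)+\mathcal JU_te+R_0,$$

where

$$\begin{aligned}R_0={}&\beta(\mathcal J-\mathcal J_0)U_t\mathcal F-\mathcal DU_t(\phi+\Theta)\\&+\mathcal JU_t\big[\beta\partial^{-1}P_{>M^{3/5}}h(\phi)-\beta\bar{\mathcal F}+D_\phi\Theta[\phi_t]-\beta\partial^{-3}\Theta\big].\end{aligned}$$

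The bounds above, with (3) and (8), yield

$$\|R_0\|\lesssim M^{-16/5}+M^{-2}\|e\|_{\dot H}.\tag{18}$$

### The forward correction

Write $\Pi=\Pi_{M^{1-2\delta}}$. Let $r$ be small in $\mathcal H$, with $\Pi r=0$. Set

$$Z(t)=\int_0^tT(t-t')r(t')\,dt',$$

and let $z$ be its first component.

At auxiliary time $\vartheta$, the sources from $\vartheta'\ge\vartheta^{1/2}$ contribute $O(M^{-3\delta})$ to $Z$. For earlier sources, $M(\vartheta')^4\le\vartheta^{2/3}$, so Lemma 4 supplies the factor $e^{-c\vartheta^{1/3}}$. Thus

$$\|Z\|\lesssim M^{-3\delta}.\tag{19}$$

On $[T,2T]\cap[T_0,T_1]$, with $M=M(T)$, Lemma 4 and (19) give

$$\|z\|_{L^5L^{10}}\lesssim M^{-3\delta},\qquad\|z\|_{L^4L^\infty}\lesssim\int_{\vartheta\le2T}M(\vartheta)^{(1-2\delta)/4}\|r\|\,d\vartheta\lesssim M^{1/4-13\delta/2}.\tag{20}$$

The last step sums a geometric series, using $13\delta/2<1/4$.

Let $Y=Y_{\rm app}+Z$, with first component $u$. Then $Y$ solves (1) exactly when

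$$\mathcal JU_te+r=R:=\iota\big[f(u)+2\beta h(u_0)\big]-R_0.\tag{21}$$

We have $\|u-u_0-z\|_\infty\lesssim M^{-3}$ and

$$|f(u)+2\beta h(u_0)|\lesssim|u_0|^6+|u_0|^4|u-u_0|+|u-u_0|^5.$$

Together with (8) and (18), this gives

$$\|R\|\lesssim M^{-16/5}+M^{-2}\|e\|_{\dot H}+M^{-5/2}\|z\|_\infty+\|z\|_{10}^5 .$$

So $\sup\|R\|=o(1)$ as $T_0\to\infty$. Moreover, by (20), Hölder's inequality in time, and $T=M^{3+\delta/2}$,

$$\int_{[T,2T]\cap[T_0,T_1]}\|R\|\,d\vartheta\lesssim M^{-1/5+\delta/2}+M^{-2}+M^{-49\delta/8}+M^{-15\delta}=o(M^{-6\delta}).\tag{22}$$

### The fixed point

Let $\mathcal K$ be the set of pairs $(e,r)$ of small functions with $e=P_{>M^{1-2\delta}}e$ and $\Pi r=0$. It is a nonempty, convex, weakly compact subset of $L^2([T_0,T_1];\dot H\times\mathcal H)$, and its weak topology is metrizable. By (22) and the pointwise bound on $R$, the map

$$(e,r)\longmapsto\big(U_{-t}\mathcal J^{-1}\Pi R,\ (1-\Pi)R\big)$$

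sends $\mathcal K$ into itself once $T_0$ is large, independently of $T_1$. Fix such a $T_0$.

This map is weakly continuous. Indeed, let $(e_j,r_j)\rightharpoonup(e,r)$.

- The $\phi_j$ are bounded and uniformly Lipschitz in $\dot H$, so subsequences converge uniformly on $[T_0,T_1]\times\mathbb T$. Every limit solves (6) with forcing $e$. By uniqueness, $\phi_j\to\phi$, $\omega_j\to\omega$ and $t_j\to t$ uniformly.
- By strong continuity of the adjoint semigroup, $Z_j(\vartheta)\rightharpoonup Z(\vartheta)$ for each $\vartheta$. Hence $z_j(\vartheta)\to z(\vartheta)$ in $L^\infty$.
- All terms of $R_j$ therefore converge pointwise and boundedly, except the one containing $D_\phi\Theta[e_j]$. That term converges weakly, because it is linear in $e_j$ and the operators $D_\phi\Theta(t_j,\phi_j):L^2\to\dot H$ converge in norm.
- The translations $U_{\pm t_j}$ converge strongly together with their adjoints, so they preserve these weak limits.

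The Schauder–Tychonoff theorem gives a fixed point, which satisfies (21). We obtain a solution of (1) on $[0,t(T_1)]$. By Proposition 7, (3) and (19), it satisfies

$$\|Y(t)-\mathcal J_0Q_{\mu,y_0+t}\|\lesssim M^{-\delta/2},\qquad\mu\asymp M\asymp(1+t)^{2/(6+\delta)},\tag{23}$$

with constants independent of $T_1$.

### Passage to infinite time

Let $T_1\to\infty$ along a sequence, so that $t(T_1)\to\infty$. The corresponding solutions $Y_n$ are uniformly bounded. After passing to a subsequence, $Y_n(0)$ converges weakly, and $u_n$ converges locally uniformly in $(t,x)$ by Arzelà–Ascoli. Duhamel's formula shows that $Y_n(t)\rightharpoonup Y(t)$ for every $t$, where $Y$ is a global solution.

For fixed $t$, the scales and centers in (23) lie in a compact subset of $(0,\infty)\times\mathbb T$. Along a further subsequence they converge. Weak lower semicontinuity of the norm then gives (23) for $Y$.

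Finally, as $\mu\to\infty$, we have $Q_{\mu,y}\rightharpoonup0$ in $\dot H$ and

$$\tfrac12\|\mathcal J_0Q_{\mu,y}\|^2=\|Q_{\mu,y}'\|_{L^2(\mathbb T)}^2\to\|Q'\|_2^2 .$$

Undoing the amplitude normalization proves Theorem 1. ∎

## 6. The stable well, and coupled waves

**Proof of Corollary 3.** Part 1 follows from Theorem 2 with $L_f=0$ and the weak convergence in [2, Theorem 5.4].

The source in part 2 satisfies (F1)–(F4) with $\theta=7$. If $\mathcal I=0$ and $(u,w)\ne0$, then $\mathcal Q\le\int u^8\le C\mathcal Q^4$, so $\mathcal Q\ge c$. Since $7F(s)\le sf(s)$, we also have $\frac12\mathcal Q-\int F(u)\ge\frac5{14}\mathcal Q$. The well depth is therefore bounded below independently of $\kappa$.

For large $\kappa$, the limit energy $(2\beta/\kappa)^{1/2}\|Q'\|_2^2$ in Theorem 1 is below the depth. At large times $\|u\|_\infty$ is small, so $uf(u)\le0$ and $\mathcal I\ge\mathcal Q$. By (23), there are arbitrarily large times with $u\ne0$. Started at a sufficiently late such time, the solution is a stable-well trajectory that does not converge strongly to zero. ∎

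**Weakly coupled waves.** The proofs used only (L1), (L2), the properties of $\mathcal J$ in Section 2, and the monotonicity of the energy. Consider the classical indirectly damped system [5] on $(0,\pi)$, with Dirichlet conditions:

$$u_{tt}-u_{xx}+\alpha v=f(u),\qquad v_{tt}-c^2v_{xx}+d_0v_t+\alpha u=0,$$

where $d_0>0$, $c\ne1$ and $0<|\alpha|<c$. By [3, Appendix A], (L1) and (L2) hold with

$$\beta=\frac{\alpha^2}{2(c^2-1)},\qquad a=\frac{\alpha^2d_0}{2(c^2-1)^2}.$$

The $v$-component of a slow eigenvector is $-(s_k^2+k^2)/\alpha=O(k^{-2})$, so $\mathcal J$ has the same properties as before.

Hence Theorem 2 holds for this system, and Theorem 1 holds as stated when $c>1$. When $c<1$ we have $\beta<0$, and the reflection $y\mapsto-y$ restores the sign in (6). Theorem 1 then holds with $\kappa,\kappa'<0$, for example for the focusing source $f(s)=s^5+|s|^{4+2\delta}s$.
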